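\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue, linkcolor=blue, colorlinks=true}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\setlist[enumerate,1]{leftmargin=*,labelindent=0pt,label=\textup{(\roman*)}}

\newcommand{\id}{\operatorname{id}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathrm{pr}}
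\newcommand{\eps}{\varepsilon}
\newcommand{\Rop}{\mathsf{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\torus}[1]{\mathbb{T}^{#1}}
\newcommand{\ahat}{\hat{A}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclarePairedDelimiter{\scpr}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Scalar Curvature Rigidity in Odd Dimensions]{Scalar Curvature Rigidity in Odd Dimensions via Shadow Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove the scalar curvature rigidity theorem of Goette--Semmelmann for odd-dimensional manifolds with nonnegative curvature operator which contain a totally geodesic hypersurface of nonzero Euler characteristic or, more generally, a shadow boundary.
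  No embedding into Euclidean space is required.
  The result is stable under products and, if the curvature operator is positive, under $C^2$-small changes of the target metric.
  It holds for Lipschitz maps and for comparison metrics of class $W^{1,p}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Llarull \cite{Llarull}, one cannot increase both the areas and the scalar curvature of a round sphere.
Goette and Semmelmann \cite{GS02} proved the same for every closed spin manifold $M$ with nonnegative curvature operator and $\chi(M)\neq0$: an area non-increasing map $f\colon W\to M$ of nonzero degree from a closed connected spin manifold with $\scal_W\ge\scal_M\circ f$ satisfies $\scal_W=\scal_M\circ f$, and it is a Riemannian covering when $\scal_M>2\Ric_M>0$.

\medskip

Much less is known in odd dimensions, where $\chi(M)$ vanishes.
On $S^{4m+1}$, a mod $2$ index allows one to compare two metrics on the same manifold \cite{GS02}.
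It does not detect maps of even degree and, as Goette explains in \cite{Goette}, the argument does not extend to dimension $4m+3$.
Li--Su--Wang \cite{LiSuWang} treated strictly convex hypersurfaces in Euclidean space by spectral flow, answering a question of Gromov \cite{Gromov}; see also \cite{BaerZiemke}.
Products of such hypersurfaces were then handled by Lockman--Zeidler \cite{LockmanZeidler} and by Frenck--Schick--Sch\"onlinner \cite{FSS}.
All of these proofs pull back a family of connections from the round sphere along the Gauss map.
They therefore need an isometric embedding of codimension one, which in dimension at least $3$ is an overdetermined condition on the metric near every point.

Two problems are singled out in \cite[Remark 2.2]{FSS}.
The first is to find odd K-theory cycles adapted to a metric with nonnegative curvature operator in the absence of such an embedding.
The second is to allow comparison maps of low regularity, as was done for round spheres in \cite{CHS,CHSS,LeeTam}.

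\medskip

In this article, we solve the first problem under a condition which involves the metric only along a single hypersurface, and the second one in the regularity class of \cite{CHS}.
The precise statements are Theorems \ref{thm:main} and \ref{thm:open} below.
They go beyond the previous results in the following ways.
\begin{enumerate}[itemsep=4pt]
  \item The hypothesis on the Euler characteristic can be moved from $M$ to a totally geodesic hypersurface of $M$.
  For example, every reflection invariant metric with nonnegative curvature operator on an odd-dimensional sphere is covered.
  More generally, it suffices to have a unit vector field which is parallel along a hypersurface and whose orthogonal complement has nonzero Euler number.
  Convex hypersurfaces are a special case.
  \item If the curvature operator is positive, then all $C^2$-close metrics are rigid as well.
  This gives open sets of rigid metrics on every sphere of odd dimension $n\ge3$.
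  They contain all strictly convex hypersurfaces, and every germ of a metric with positive curvature operator occurs in them.
  \item The map only has to be Lipschitz and the metric on its domain only of class $W^{1,p}$.
  This applies in particular to the spin targets of \cite{GS02} and \cite{FSS}, and it needs no index theory for operators with rough coefficients.
\end{enumerate}
We do not settle the first problem for all metrics, see Remark \ref{rem:open}.

\medskip

Our cycle is obtained by cutting the spinor bundle of the target along the hypersurface and regluing it by a circle of parallel automorphisms.
This leaves the curvature unchanged, but it produces a nonzero index.
That such a twist is detected by an index on the hypersurface is familiar from the theory of spectral flow, see for instance \cite{GorokhovskyLesch}.
The basic curvature identity is that of \cite{GS02}, and we use long auxiliary circles as in \cite{Llarull}.
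In the equality case we vary both the metric and the map, in the manner of Bourguignon's argument for Ricci flatness \cite{KazdanWarner}.
We combine this with the harmonicity of $\id\colon(M,g)\to(M,\Ric_g)$, which was used by DeTurck--Koiso \cite{DeTurckKoiso} for the prescribed Ricci curvature problem.

\section{Scalar curvature rigidity in odd dimensions}

Target manifolds and their metrics are always smooth, and hypersurfaces are smooth and embedded.

\begin{definition}\label{def:shadow}
  Let $M$ be a closed oriented Riemannian manifold of odd dimension.
  A \emph{shadow boundary} in $M$ is a closed, connected, two-sided hypersurface $H\subset M$ together with a unit section $v$ of $TM|_H$ such that
  \begin{enumerate}
    \item $\nabla_Yv=0$ for all $Y\in TH$,
    \item the bundle $v^\perp\to H$ has nonzero Euler number.
  \end{enumerate}
\end{definition}

\begin{example}\label{ex:shadow}
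  \begin{enumerate}
    \item A closed, connected, two-sided totally geodesic hypersurface with $\chi(H)\ne0$ is a shadow boundary, with $v$ its unit normal.
    This includes a point in a circle.
    \item Let $M\subset\bbR^{n+1}$ be a closed convex hypersurface of odd dimension $n\ge3$ with Gauss map $\nu$.
    By parametric transversality, there is a unit vector $v\in\bbR^{n+1}$ such that $\nu$ is transverse to the equator $S^{n-1}$ orthogonal to $v$.
    The hypersurface $H=\nu^{-1}(S^{n-1})$ separates light from shadow when $M$ is illuminated from the direction $v$.
    Along $H$, the constant vector $v$ is tangent to $M$ and hence parallel.
    We have $v^\perp=\nu^*TS^{n-1}$, and $\nu|_H$ has degree $\pm\deg(\nu)=\pm1$.
    The Euler number of $v^\perp$ is therefore $\pm2$, so some component of $H$ is a shadow boundary.
  \end{enumerate}
\end{example}

Let $W$ be a closed manifold and let $2\le\dim W<p<\infty$.
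Following Lee--LeFloch \cite{LeeLeFloch}, we fix a smooth measure $d\mu_0$ and integrate by parts to write the scalar curvature of a metric $g$ as
\begin{equation}\label{eq:distribution}
  \pair{\scal_g,u}\coloneqq\int_W\scal_g u\,d\mu_g=\int_W\bigl(du(Y_g)+y_gu\bigr)\,d\mu_0 .
\end{equation}
The vector field $Y_g$ and the function $y_g$ are polynomials of degree at most one and two, respectively, in the first derivatives of $g$, with coefficients depending smoothly on $g$.
The right-hand side defines $\scal_g$ as a distribution for every metric of class $W^{1,p}$, and inequalities for $\scal_g$ are meant in this sense.
A Lipschitz map $f$ is \emph{area non-increasing} if $\norm{\Lambda^2df}_{\mathrm{op}}\le1$ almost everywhere.
The \emph{$\ahat$-degree} of $f\colon W\to M$ is $\scpr{\ahat(W)\cup f^*o_M,[W]}$, where $o_M$ is the orientation class.
It is the usual degree if $\dim W=\dim M$.

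\begin{bigthm}\label{thm:main}
  Let $(M_1,g_1),\dots,(M_k,g_k)$ be closed connected Riemannian spin manifolds with nonnegative curvature operator.
  Assume that each of them either has nonzero Euler characteristic, or has odd dimension and contains a shadow boundary.
  Let $W$ be a closed connected spin manifold with a metric $g$ of class $W^{1,p}$, where $2\le\dim W<p<\infty$, and let
  \begin{equation*}
    f\colon(W,g)\to(M,g_M)\coloneqq(M_1\times\dots\times M_k,\ g_1\oplus\dots\oplus g_k)
  \end{equation*}
  be a Lipschitz map of nonzero $\ahat$-degree.
  If $\scal_g\ge\scal_{g_M}\circ f$ and all $f_i\coloneqq\pr_{M_i}\circ f$ are area non-increasing, then:
  \begin{enumerate}
    \item $\scal_g=\scal_{g_M}\circ f$.
    \item If every factor satisfies $\scal>2\Ric>0$, then $f$ is a Riemannian submersion of class $W^{2,p}\subset C^1$ with $\nabla df=0$.
    In particular, $f$ is a Riemannian covering if $\dim W=\dim M$.
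  \end{enumerate}
\end{bigthm}

\begin{bigthm}\label{thm:open}
  Let $(N,g_0)$ be a closed connected Riemannian spin manifold of odd dimension $n\ge3$ which has positive curvature operator and contains a shadow boundary.
  Then $g_0$ has a $C^2$-neighbourhood $\mathcal U$ in the space of smooth metrics such that every $(N,g')$ with $g'\in\mathcal U$ may be used as a factor in Theorem \ref{thm:main}.
  Any number of factors may be of this kind.
\end{bigthm}

For spheres, this has the following consequence.

\begin{bigcor}\label{cor:spheres}
  Let $n\ge3$ be odd and let $g_0$ be a metric on $S^n$ of one of the following types:
  \begin{enumerate}
    \item $g_0$ has positive curvature operator and a closed totally geodesic hypersurface.
    \item $(S^n,g_0)$ bounds a compact domain in $X\times\bbR$ and has positive definite second fundamental form, where $X$ is any $n$-manifold with nonnegative curvature operator.
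  \end{enumerate}
  Let $g'$ be sufficiently $C^2$-close to $g_0$.
  Then every area non-increasing Lipschitz map $f\colon(W,g)\to(S^n,g')$ of nonzero degree from a closed connected Riemannian spin $n$-manifold with $\scal_g\ge\scal_{g'}\circ f$ is an isometry.

  Moreover, every point of every $n$-manifold with positive curvature operator has a neighbourhood which embeds isometrically into a sphere of type \textup{(i)}.
\end{bigcor}

\begin{remark}
  \begin{enumerate}
    \item By Example \ref{ex:shadow}, Theorem \ref{thm:main} contains \cite[Theorem A]{FSS} as well as the equality of scalar curvatures in \cite{LockmanZeidler}, including torus factors.
    For smooth data and $\chi(M)\neq0$, the local product structure expressed by $\nabla df=0$ is due to Riedler--Tony \cite{RiedlerTony}.
    \item If $M$ is oriented, it suffices that a finite Riemannian covering of $M$ has the stated form.
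    One pulls the covering back to $W$ and picks a component of nonzero $\ahat$-degree.
  \end{enumerate}
\end{remark}

\begin{remark}\label{rem:open}
  It remains open whether \emph{every} metric with nonnegative curvature operator on an odd-dimensional sphere may be used in Theorem \ref{thm:main}, even for $S^3$.
  By the proof below, it would suffice to show that every such metric is coupled in the sense of Definition \ref{def:coupled}.
\end{remark}

\section{Proof of \texorpdfstring{Theorem \ref{thm:main}}{Theorem A}}\label{sec:proofA}

\noindent The index-theoretic part of the proof shows that a certain scalar Schr\"odinger operator on $W$ is never positive, for any metric and any map of nonzero $\ahat$-degree.
The geometric part deduces the theorem from this fact alone.
We start with the pointwise algebra used in both.

\medskip

Let $M$ be a Riemannian spin manifold of dimension $n$ with curvature operator $\Rop$, complex spinor bundle $\Sigma M$ and Clifford multiplication $\cbar$.
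Our conventions are $\cbar(X)^2=-\abs X^2$ and $\cbar(X\wedge Y)=\frac12[\cbar(X),\cbar(Y)]$, so that the curvature of $\Sigma M$ is
\[
  R^\Sigma(\omega)=-\tfrac12\cbar(\Rop\omega),\qquad\omega\in\Lambda^2TM.
\]
Fix $x\in M$ and an orthonormal basis $(\omega_\beta)$ of $\Lambda^2T_xM$ with $\Rop\omega_\beta=r_\beta\omega_\beta$.

Let $U$ be a Euclidean vector space with orthonormal basis $(e_a)$, let $(S,c)$ be a unitary Clifford module for $U$, and let $A\colon U\to T_xM$ be linear.
We write $A^*\omega$ for $(\Lambda^2A)^*\omega$ and $\abs{\Lambda^2A}$ for the Hilbert--Schmidt norm.
For a $2$-form $F$ on $T_xM$ with values in the skew-adjoint endomorphisms of a Hermitian space $E_x$, we put
\[
  \calR_A(F)\coloneqq\sum_{a<b}c(e_a)c(e_b)\otimes F(Ae_a,Ae_b)=\sum_\beta c(A^*\omega_\beta)\otimes F(\omega_\beta).
\]
This is a self-adjoint endomorphism of $S\otimes E_x$.
For $A=df$ it is the twisting term in the Schr\"odinger--Lichnerowicz formula.
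Since $A^*$ has rank at most $n$, we have
\begin{equation}\label{eq:crude}
  \norm{\calR_A(F)}_{\mathrm{op}}\le C_n\abs F\abs{\Lambda^2A}.
\end{equation}
Whenever we say that an inequality holds \emph{for all $A$}, we mean for all $x$, $U$, $S$ and $A$.
We also set
\[
  \Theta(A)\coloneqq2\sum_\beta r_\beta\abs{A^*\omega_\beta}^2,\qquad V(A)\coloneqq\tfrac12\bigl(\scal_M(x)+\Theta(A)\bigr).
\]
Let $\mu_1^2,\dots,\mu_n^2$, with $\mu_i\ge0$, be the eigenvalues of $AA^*$, and let $K_{ij}$ be the sectional curvatures of the coordinate planes of an orthonormal eigenbasis.
Then $\Theta(A)=\sum_{i\ne j}\mu_i^2\mu_j^2K_{ij}$, and hence
\begin{equation}\label{eq:expansion}
  V(A)=\sum_a\Ric_M(Ae_a,Ae_a)+\tfrac12\sum_{i\neq j}(\mu_i^2-1)(\mu_j^2-1)K_{ij}.
\end{equation}
The next lemma is contained in \cite[Section 1]{GS02}.
We include the proof because we need the identity for arbitrary $A$.

\begin{lemma}\label{lem:GS}
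  Put $Z_\beta\coloneqq c(A^*\omega_\beta)\otimes1+1\otimes\cbar(\omega_\beta)$.
  \begin{enumerate}
    \item We have $4\calR_A(R^\Sigma)+V(A)=\sum_\beta r_\beta Z_\beta^*Z_\beta$.
    \item If $\Rop\ge0$ and $\norm{\Lambda^2A}_{\mathrm{op}}\le1$, then $V(A)\le\scal_M(x)$.
    If equality holds and $\scal_M>2\Ric_M>0$, then $AA^*=\id$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every $2$-vector satisfies $c(\omega)^2=-\abs\omega^2+c(\omega\wedge\omega)$, and the first Bianchi identity says that $\sum_\beta r_\beta\,\omega_\beta\wedge\omega_\beta=0$.
  Therefore
  \[
    \sum_\beta r_\beta\cbar(\omega_\beta)^2=-\tfrac12\scal_M(x),\qquad\sum_\beta r_\beta c(A^*\omega_\beta)^2=-\tfrac12\Theta(A).
  \]
  Expanding $Z_\beta^*Z_\beta=-Z_\beta^2$ now gives (i).

  In (ii), we have $\mu_i\mu_j\le1$ and $K_{ij}\ge0$ for $i\ne j$, which gives the inequality.
  In case of equality, $\mu_i\mu_j=1$ whenever $K_{ij}>0$.
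  Fix an index $l$.
  As $\scal_M>2\Ric_M$, there are $i,j\neq l$ with $K_{ij}>0$, so $\mu_l^2=(\mu_l\mu_i)(\mu_l\mu_j)\le1$.
  Thus all $\mu_i$ are at most $1$.
  As $\Ric_M>0$, there is also a $j$ with $K_{lj}>0$, and hence $\mu_l=1$.
\end{proof}

We can now say which K-theory cycles we are looking for.

\begin{definition}\label{def:coupled}
  A closed connected Riemannian spin manifold $M$ with $\Rop\ge0$ is \emph{coupled} if there is an $m\ge0$ with the following property.
  For every $\eta>0$ there is a graded Hermitian bundle $E=E^+\oplus E^-$ over $M\times\torus m$ with a unitary connection preserving the grading such that
  \begin{enumerate}
    \item $\ch(E^+)-\ch(E^-)$ is a nonzero class of top degree,
    \item the curvature $F$ of $E$ on each slice $M\times\{\psi\}$ satisfies
    \[
      4\calR_A(F)+V(A)\ge-\eta\abs{\Lambda^2A}\qquad\text{for all }A.
    \]
  \end{enumerate}
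\end{definition}

If $\Rop\ge0$ and $\chi(M)\neq0$, then $M$ is coupled with $m=0$ and $E^\pm=\Sigma^\pm M$, by Lemma \ref{lem:GS}.
Here we use that the half-spinor bundles of a spin vector bundle $\xi$, whose rank is even and equal to the dimension of the base, satisfy
\begin{equation}\label{eq:euler}
  \ch(\Sigma^+\xi)-\ch(\Sigma^-\xi)=\pm e(\xi),
\end{equation}
see \cite[Section III.11]{LawsonMichelsohn}.
A product of coupled manifolds is coupled, by means of the graded exterior tensor product.
Indeed, the Chern character is multiplicative, while $\calR_A(F)$ and $V(A)$ are the sums of the corresponding terms for the maps $d\pr_{M_i}\circ A$.

\medskip

We now construct the cycle associated with a shadow boundary $(H,v)$ in $M$.
Let $\calT=H\times(-t_0,t_0)$ be a tubular neighbourhood, where $t$ is the signed distance from $H$.
We extend $v$ to $\calT$ by parallel transport in the direction $\partial_t$.
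Then the full covariant derivative $\nabla v$ vanishes at every point of $H$.
For $\psi\in S^1=\bbR/2\pi\bbZ$, consider the unitary automorphism
\[
  \gamma_\psi\coloneqq\exp\bigl(\psi\,\cbar(v)\bigr)=\cos\psi+\sin\psi\,\cbar(v)
\]
of $\Sigma M|_\calT$.
Let $B_\psi\to M$ be the bundle glued from $\Sigma M|_\calT$ and $\Sigma M|_{M\setminus H}$, where the transition map from the former to the latter is the identity on $\{t<0\}$ and $\gamma_\psi$ on $\{t>0\}$.
These bundles form a Hermitian bundle $B\to M\times S^1$.

\begin{lemma}\label{lem:chern}
  The class $\ch(B)-\ch(\pr_M^*\Sigma M)$ has top degree, and its integral is, up to sign, the Euler number of $v^\perp\to H$.
\end{lemma}

\begin{proof}
  The eigenbundles $\Sigma^\pm$ of $\cbar(v)$ on $\Sigma M|_H$ for the eigenvalues $\pm i$ are the two half-spinor bundles of $v^\perp$.
  Let $L\to(-t_0,t_0)\times S^1$ be the line bundle which is trivialized away from $\{t=0\}$ and has clutching function $e^{i\psi}$.
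  Its first Chern class $\lambda$ generates $H^2_c((-t_0,t_0)\times S^1;\bbZ)$.
  Over $\calT\times S^1$ we have
  \[
    B\cong(\Sigma^+\boxtimes L)\oplus(\Sigma^-\boxtimes L^{-1}),
  \]
  compatibly with the identification of $B$ and $\pr_M^*\Sigma M$ away from $H$.
  The class in question is therefore the extension by zero of $(\ch(\Sigma^+)-\ch(\Sigma^-))\times\lambda$.
  The claim follows from \eqref{eq:euler}.
\end{proof}

To define smooth connections on $B_\psi$, we use a logarithmic cut-off, compare \cite{BaerHanke}.
For $0<\eps<t_0$, choose a smooth function $\rho\colon\bbR\to[0,1]$ which vanishes near $(-\infty,0]$, equals $1$ on $[\eps,\infty)$ and satisfies $\abs{t\rho'(t)}\le\eps$.
A slowly varying function of $\log t$ will do.

\begin{lemma}\label{lem:gluing}
  Let $\nabla^\circ$ be a unitary connection on $\Sigma M|_{M\setminus H}$ whose restrictions to $\{\pm t>0\}$ extend to unitary connections $\nabla^\pm$ on $\Sigma M|_\calT$ with curvatures $F^\pm$.
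  Assume that the $1$-form
  \[
    \delta\coloneqq\gamma_\psi^{-1}\circ\nabla^+\circ\gamma_\psi-\nabla^-
  \]
  vanishes at every point of $H$.
  Then $\nabla^-+\rho(t)\delta$ on $\calT$ and $\nabla^\circ$ outside $\{0\le t\le\eps\}$ define a smooth unitary connection on $B_\psi$.
  On $\{0\le t\le\eps\}$, its curvature is
  \[
    (1-\rho)F^-+\rho\,\gamma_\psi^{-1}F^+\gamma_\psi+O(\eps).
  \]
  The error is uniform for data varying smoothly in a compact family.
\end{lemma}

\begin{proof}
  The two descriptions agree under the transition maps.
  The curvature of $\nabla^-+\rho\delta$ equals
  \[
    (1-\rho)F^-+\rho\,\gamma_\psi^{-1}F^+\gamma_\psi+\rho'\,dt\wedge\delta-\rho(1-\rho)\,\delta\wedge\delta.
  \]
  Since $\abs\delta\le C\abs t$ near $H$, the last two terms are $O(\eps)$.
\end{proof}

\begin{prop}\label{prop:shadow}
  A closed connected Riemannian spin manifold of odd dimension with $\Rop\ge0$ which contains a shadow boundary is coupled.
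\end{prop}

\begin{proof}
  Take $m=1$, $E^+=B$ and $E^-=\pr_M^*\Sigma M$, the latter with the spinor connection.
  The first condition holds by Lemma \ref{lem:chern}.
  We apply Lemma \ref{lem:gluing} with $\nabla^\circ$ and $\nabla^\pm$ equal to the spinor connection.
  This is possible because $\delta=\sin\psi\,\gamma_\psi^{-1}\cbar(\nabla v)$ vanishes on $H$.
  The resulting connections depend smoothly on $\psi$, so they are the restrictions to the slices of a unitary connection on $B$.

  The condition that $4\calR_A(F)+V(A)\ge0$ for all $A$ is convex in $F$ and invariant under unitary conjugation of $F$.
  By Lemma \ref{lem:GS} it holds for $R^\Sigma$, and hence also for $(1-\rho)R^\Sigma+\rho\gamma_\psi^{-1}R^\Sigma\gamma_\psi$.
  By \eqref{eq:crude}, the second condition of Definition \ref{def:coupled} holds once $\eps$ is small enough.
\end{proof}

Thus the product $M$ in Theorem \ref{thm:main} is coupled.
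\emph{For the rest of this section, we only assume that all factors $M_i$ are coupled.}

For a metric $g$ of class $W^{1,p}$ on $W$ and a Lipschitz map $f\colon W\to M$, we define
\[
  Q_{g,f}(\varphi)\coloneqq\int_W\bigl(4\abs{d\varphi}_g^2-V(df)\varphi^2\bigr)\,d\mu_g+\pair{\scal_g,\varphi^2}.
\]
In \eqref{eq:distribution} we have $Y_g\in L^p$ and $y_g\in L^{p/2}$, and $H^1(W)$ embeds into $L^{2p/(p-2)}$.
By H\"older's inequality, $Q_{g,f}$ is a bounded quadratic form on $H^1(W)$, and it depends smoothly on $g\in W^{1,p}$.
We call it \emph{coercive} if $Q_{g,f}(\varphi)\ge b\norm\varphi_{H^1}^2$ for some $b>0$ and all $\varphi$.

\begin{prop}\label{prop:notcoercive}
  If $W$ is closed and spin and $f$ has nonzero $\ahat$-degree, then $Q_{g,f}$ is not coercive.
\end{prop}

\begin{proof}
  Choose smooth metrics $g^{(j)}\to g$ in $W^{1,p}$, and smooth maps $f^{(j)}$ converging to $f$ uniformly and in $W^{1,2p}$.
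  As $V$ is a polynomial of degree at most four in the differential, $V(df^{(j)})\to V(df)$ in $L^{p/2}$, and the quadratic forms converge in norm.
  Coercivity is an open condition, and $f^{(j)}$ is homotopic to $f$ for large $j$.
  We may therefore assume that $g$ and $f$ are smooth.

  Suppose that $Q_{g,f}(\varphi)\ge b\norm\varphi_{L^2}^2$ with $b>0$.
  Choose $\eta>0$ with $\eta\abs{\Lambda^2df}\le b/2$ and let $E$ be as in Definition \ref{def:coupled}.
  We equip $W\times\torus m$ with the product of $g$ and a flat metric whose circles have length $l\ge1$, and we twist its Dirac operator with $(f\times\id)^*E^\pm$.
  The number
  \[
    \int_{W\times\torus m}\ahat(W)\,(f\times\id)^*\bigl(\ch(E^+)-\ch(E^-)\bigr)
  \]
  is a nonzero multiple of the $\ahat$-degree of $f$.
  In particular $W\times\torus m$ has even dimension, and by the Atiyah--Singer index theorem \cite[Theorem III.13.10]{LawsonMichelsohn} the two twisted operators have different indices.
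  Hence there is a harmonic spinor $u\neq0$ with coefficients in $(f\times\id)^*E$.

  The components of the twisting curvature which involve a torus direction are $O(1/l)$.
  The Schr\"odinger--Lichnerowicz formula and Kato's inequality therefore give
  \begin{align*}
    0&\ge\int_{W\times\torus m}4\abs{\nabla u}^2+\Bigl(\scal_g-V(df)-\frac b2-\frac Cl\Bigr)\abs u^2\\
     &\ge\int_{\torus m}Q_{g,f}\bigl(\abs{u(\cdot,\psi)}\bigr)\,d\psi-\Bigl(\frac b2+\frac Cl\Bigr)\norm u_{L^2}^2
     \ \ge\ \Bigl(\frac b2-\frac Cl\Bigr)\norm u_{L^2}^2,
  \end{align*}
  where $C$ does not depend on $l$.
  For large $l$, this is a contradiction.
\end{proof}

Note that Proposition \ref{prop:notcoercive} imposes no condition on areas or on $\scal_g$.
In the geometric part, which comes next, we are thus free to vary $g$ and $f$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $D$ be the distribution $\scal_g-V(df)$.
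  It is the sum of $\scal_g-\scal_{g_M}\circ f$ and the functions $\scal_{g_i}\circ f_i-V(df_i)$.
  All of these are nonnegative, by assumption and by Lemma \ref{lem:GS}.
  Hence
  \[
    Q_{g,f}(\varphi)=4\norm{d\varphi}_{L^2}^2+\pair{D,\varphi^2}\ge4\norm{d\varphi}_{L^2}^2.
  \]
  By Proposition \ref{prop:notcoercive}, there are $\varphi_j$ with $\norm{\varphi_j}_{H^1}=1$ and $Q_{g,f}(\varphi_j)\to0$.
  Then $d\varphi_j\to0$, so a subsequence converges in $H^1$ to a nonzero constant.
  It follows that $\pair{D,1}=0$.
  A nonnegative distribution which vanishes on the constants is zero, so every summand of $D$ vanishes.
  This proves (i), and it shows that $Q_{g,f}(\varphi)=4\norm{d\varphi}_{L^2}^2$.

  \medskip

  From now on, let $\scal>2\Ric>0$ on every factor.
  The equality case of Lemma \ref{lem:GS} gives
  \begin{equation}\label{eq:coisometry}
    df_i\,df_i^*=\id\quad\text{almost everywhere, for all }i.
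  \end{equation}
  It remains to rule out folds and to show that the horizontal spaces of the $f_i$ are parallel and mutually orthogonal.

  \medskip

  \emph{Step 1: $(g,f)$ is a critical point.}
  Let $Q_s$ be the quadratic forms of a variation of $(g,f)$, and assume that $Q_s=Q_0+s\dot Q+O(s^2)$ in norm.
  We claim that $\dot Q(1)=0$.
  If not, we may assume that $b\coloneqq\dot Q(1)>0$, after replacing $s$ by $-s$.
  Write $\varphi=a+\varphi_0$, where $a$ is constant and $\varphi_0$ has mean zero.
  By the Poincar\'e inequality, $Q_0(\varphi)\ge b_0\norm{\varphi_0}_{H^1}^2$ with $b_0>0$, and by Young's inequality, $\dot Q(\varphi)\ge\frac b2a^2-C\norm{\varphi_0}_{H^1}^2$.
  Thus, for $0<s<1$,
  \[
    Q_s(\varphi)\ge(b_0-C's)\norm{\varphi_0}_{H^1}^2+\bigl(\tfrac b2s-C's^2\bigr)a^2.
  \]
  So $Q_s$ is coercive for small $s>0$, contradicting Proposition \ref{prop:notcoercive}.

  \medskip

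  \emph{Step 2: Each $f_i$ is harmonic.}
  We vary only $f_i$, replacing it by $f_{i,s}=f_i+s\xi$ in a chart of $M_i$, where $\xi$ is smooth with small support.
  By \eqref{eq:coisometry}, we have $df_{i,s}\,df_{i,s}^*=\id+O(s)$ in $L^\infty$, and \eqref{eq:expansion} yields
  \[
    V(df_{i,s})=\tr_g\bigl(f_{i,s}^*\Ric_{g_i}\bigr)+O(s^2).
  \]
  By Step 1, $f_i$ is a weakly harmonic map into $M_i$ equipped with the Riemannian metric $\Ric_{g_i}$.
  Let $\widetilde\Gamma$ and $\Gamma$ be the Christoffel symbols of $\Ric_{g_i}$ and $g_i$.
  The contracted second Bianchi identity gives
  \[
    \tr_{g_i}(\widetilde\Gamma-\Gamma)=\Ric_{g_i}^{-1}\bigl(\dv\Ric_{g_i}-\tfrac12d\scal_{g_i}\bigr)=0.
  \]
  In coordinates, \eqref{eq:coisometry} reads $\scpr{df_i^\alpha,df_i^\beta}_g=g_i^{\alpha\beta}\circ f_i$.
  We may therefore replace $\widetilde\Gamma$ by $\Gamma$ in the harmonic map equation and obtain
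  \begin{equation}\label{eq:harmonic}
    \dv_g\nabla f_i^\gamma+(\Gamma^\gamma_{\alpha\beta}\circ f_i)\scpr{df_i^\alpha,df_i^\beta}_g=0
  \end{equation}
  in the weak sense.

  This implies $f_i\in W^{2,p}$.
  Indeed, on a coordinate ball the operator $\dv_g\nabla\colon W^{2,p}\cap W^{1,p}_0\to L^p$ is injective.
  As $p>\dim W$, it is a compact perturbation of $g^{ab}\partial_a\partial_b$, which is an isomorphism by \cite[Theorem 9.15]{GilbargTrudinger}.
  So it is an isomorphism, too.
  For a cut-off function $\zeta$, equation \eqref{eq:harmonic} and the Lipschitz bound give $\dv_g\nabla(\zeta f_i^\gamma)\in L^p$.
  Uniqueness of weak solutions then shows that $\zeta f_i^\gamma\in W^{2,p}$.
  In particular, $f_i$ is $C^1$, and its tension field $\tau(f_i)$ with respect to $g_i$ vanishes.

  \medskip

  \emph{Step 3: Varying the metric.}
  Fix $i$.
  If $g$ and a map $h\colon W\to M_i$ are smooth, the integrated Bochner formula reads
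  \[
    \int_W\scpr{\Ric_g,h^*g_i}\,d\mu_g=\int_W\bigl(\abs{\tau(h)}^2-\abs{\nabla dh}^2+\Theta(dh)\bigr)\,d\mu_g.
  \]
  Together with the first variation of the total scalar curvature, it gives
  \begin{multline}\label{eq:bochner}
    \frac d{ds}\Big|_{s=0}\pair{\scal_{g+sh^*g_i},1}=\tfrac12\pair{\scal_g,\abs{dh}^2}\\
    +\int_W\bigl(\abs{\nabla dh}^2-\abs{\tau(h)}^2-\Theta(dh)\bigr)\,d\mu_g.
  \end{multline}
  Both sides of \eqref{eq:bochner} are continuous in $(g,h)\in W^{1,p}\times W^{2,p}$.
  The identity therefore holds for our metric $g$ and $h=f_i$.
  In this case $\abs{dh}^2=n_i\coloneqq\dim M_i$, $\tau(h)=0$ and $\Theta(dh)=\scal_{g_i}\circ f_i$.

  Along the same path of metrics $g+sf_i^*g_i$, equations \eqref{eq:expansion} and \eqref{eq:coisometry} give
  \begin{equation}\label{eq:potentialvariation}
    \frac d{ds}\Big|_{s=0}\int_WV(df)\,d\mu=\int_W\Bigl(\frac{n_i}2V(df)-\sum_j\scpr{f_j^*\Ric_{g_j},f_i^*g_i}\Bigr)\,d\mu_g,
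  \end{equation}
  where the summand with $j=i$ equals $\scal_{g_i}\circ f_i$.
  By Step 1, the derivatives \eqref{eq:bochner} and \eqref{eq:potentialvariation} agree.
  Since $\scal_g=V(df)$, we conclude that
  \[
    \int_W\Bigl(\abs{\nabla df_i}^2+\sum_{j\ne i}\scpr{f_j^*\Ric_{g_j},f_i^*g_i}\Bigr)\,d\mu_g=0.
  \]
  Now $\scpr{f_j^*\Ric_{g_j},f_i^*g_i}=\abs{\Ric_{g_j}^{1/2}df_j\,df_i^*}^2$ and $\Ric_{g_j}>0$.
  Hence $\nabla df_i=0$ and $df_j\,df_i^*=0$ for $j\neq i$.
  Combined with \eqref{eq:coisometry} and the continuity of $df$, this shows that $df\,df^*=\id$ everywhere.
  If $\dim W=\dim M$, then $f$ is a $C^1$ local isometry between closed connected manifolds, and thus a Riemannian covering.
\end{proof}

\section{Proofs of \texorpdfstring{Theorem \ref{thm:open} and Corollary \ref{cor:spheres}}{Theorem B and Corollary C}}

\noindent A perturbation of the metric will in general destroy the shadow boundary.
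Moreover, the estimate in Definition \ref{def:coupled} is sharp for every member of the loop in Proposition \ref{prop:shadow}, so there is no room to absorb errors.
We will deform the loop until the estimate is strict, except along two short segments which can be defined for every nearby metric.

We first describe shadow boundaries in positive curvature.

\begin{lemma}\label{lem:positive}
  Let $N$ be closed, connected and oriented, of odd dimension $n\ge3$ and with $\Rop>0$.
  Let $v$ be a parallel unit section of $TN|_H$ along a closed connected hypersurface $H$.
  Then $v$ is everywhere transverse to $H$, the pair $(H,v)$ is a shadow boundary, and $H$ divides $N$ into two connected pieces.
\end{lemma}

\begin{proof}
  The curvature tensor of $N$ satisfies $R(X,Y)v=0$ for all $X,Y\in TH$.
  If $v$ were tangent to $H$ at some point, a sectional curvature would vanish there.
  So $v$ is transverse, $H$ is two-sided, and the orthogonal projection $\pi\colon TN|_H\to v^\perp$ restricts to an isomorphism $TH\cong v^\perp$.

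  Since $\pi$ is parallel, the connection on $TH$ pulled back from $v^\perp$ is torsion free.
  It is thus the Levi-Civita connection of the metric $\scpr{\pi\,\cdot,\pi\,\cdot}$.
  By $R(X,Y)v=0$, the $(0,4)$-curvature tensor of this metric is the restriction to $TH$ of that of $N$, so its curvature operator is positive.
  A closed connected oriented manifold with positive curvature operator is a rational homology sphere \cite{GallotMeyer}.
  Hence $v^\perp$ has Euler number $\pm\chi(H)=\pm2$.
  Finally, $H$ separates because $b_1(N)=0$.
\end{proof}

The next lemma shows that, to first order, a change of the twisting curvature affects Lemma \ref{lem:GS} only through one scalar quantity.
For a $2$-form $\calE$ on $T_xN$ with values in the skew-adjoint endomorphisms of $\Sigma_xN$, we define the real number
\[
  \ell(\calE)\coloneqq-\frac1{\rk\Sigma N}\sum_\beta\tr\bigl(\cbar(\omega_\beta)\calE(\omega_\beta)\bigr).
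\]

\begin{lemma}\label{lem:secondorder}
  Let $n=\dim N\ge3$ be odd and let $\Rop\ge\kappa>0$.
  Then
  \[
    4\calR_A(R^\Sigma+\calE)+V(A)\ge4\ell(\calE)-\frac{C_n}\kappa\abs\calE^2\qquad\text{for all }A.
  \]
\end{lemma}

\begin{proof}
  Put $\calE_\beta\coloneqq\calE(\omega_\beta)$ and $P\coloneqq-\sum_\beta\cbar(\omega_\beta)\calE_\beta$.
  Then $\calR_A(\calE)=\sum_\beta Z_\beta\calE_\beta+P$, and $P-\ell(\calE)$ is traceless.
  As $n$ is odd, the spin representation is irreducible, so only scalars commute with all $\cbar(\omega_\beta)$.
  Passing to orthogonal complements, we see that every traceless endomorphism is a sum of commutators with the $\cbar(\omega_\beta)$.
  Thus
  \[
    P-\ell(\calE)=\sum_\beta[\cbar(\omega_\beta),T_\beta]=\sum_\beta[Z_\beta,T_\beta]
  \]
  for endomorphisms $T_\beta$ of $\Sigma_xN$ with $\abs{T_\beta}\le C\abs\calE$.
  Here and below, the constants depend only on $n$.
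  Since $Z_\beta$ is skew-adjoint, every unit vector $u\in S\otimes\Sigma_xN$ satisfies
  \[
    \scpr{\calR_A(\calE)u,u}\ge\ell(\calE)-C'\abs\calE z,\qquad\text{where }z\coloneqq\Bigl(\sum_\beta\abs{Z_\beta u}^2\Bigr)^{1/2}.
  \]
  By Lemma \ref{lem:GS}, we also have $4\scpr{\calR_A(R^\Sigma)u,u}+V(A)\ge\kappa z^2$.
  The claim follows by minimizing $\kappa z^2-4C'\abs\calE z$ over $z$.
\end{proof}

For a constant $\alpha\in\bbR$ and a vector field $X$, consider the unitary connection
\[
  \nabla^{\alpha,X}_Y\coloneqq\nabla_Y+a(Y),\qquad a(Y)\coloneqq\tfrac12\bigl(\alpha\,\cbar(Y)+\cbar(X\wedge Y)\bigr)
\]
on $\Sigma N$.
On the round sphere, the connections $\nabla^{\alpha,0}$ form the family used in \cite{LiSuWang}.
In general, the curvature of $\nabla^{\alpha,X}$ is $R^\Sigma+\calE$, where
\begin{multline}\label{eq:error}
  \calE(Y,Y')=\tfrac12\cbar\bigl(\nabla_YX\wedge Y'+Y\wedge\nabla_{Y'}X+\alpha^2\,Y\wedge Y'\bigr)\\
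  +O\bigl(\abs X(\abs\alpha+\abs X)\bigr).
\end{multline}
Using $\tr(\cbar(\omega)\cbar(\omega'))=-\rk(\Sigma N)\scpr{\omega,\omega'}$, we obtain
\begin{equation}\label{eq:gain}
  4\ell(\calE)=2(n-1)\dv X+n(n-1)\alpha^2+O\bigl(\abs X(\abs\alpha+\abs X)\bigr).
\end{equation}
So a vector field of positive divergence improves the estimate.
There is none on a closed manifold, but the twist by $\gamma_\psi$ allows $X$ to jump across $H$.

\begin{proof}[Proof of Theorem \ref{thm:open}]
  By Section \ref{sec:proofA}, it suffices to show that every metric $g'$ close to $g_0$ is coupled.
  Choose $\kappa>0$ with $\Rop\ge2\kappa$ for $g_0$.
  We only consider metrics $g'$ with $\Rop\ge\kappa$.
  Until Step 3, all objects refer to $g_0$.

  \medskip

  \emph{Step 1: A two-parameter family of connections.}
  By Lemma \ref{lem:positive}, the shadow boundary $H$ divides $N$ into two compact connected pieces $N_\pm$, where $N_\pm$ contains $\{\pm t\ge0\}$.
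  Replacing $v$ by $-v$ if necessary, we may assume that $v$ points out of $N_+$ along all of $H$.

  There are vector fields $X_\pm$ on $N$ with
  \[
    X_\pm=\pm v\ \text{ on }H,\qquad\dv X_\pm>0\ \text{ on a compact neighbourhood }N_\pm'\text{ of }N_\pm.
  \]
  To see this, extend $\pm v$ to a vector field $X$ on $N$.
  After adding a large multiple of $t\partial_t$ near $H$, we have $\dv X>0$ near $H$.
  By the divergence theorem, $\int_{N_\pm}\dv X>0$.
  Hence there is a positive function $q$ on $N_\pm$ which equals $\dv X$ near $H$ and has the same integral.
  As $N_\pm$ is connected, $q-\dv X$ is the divergence of a vector field with compact support in the interior of $N_\pm$.
  Adding this field to $X$ gives $X_\pm$.

  For $(s,\psi)\in\bbR\times S^1$, put
  \[
    \nabla^\pm=\nabla+a^\pm\coloneqq\nabla^{\,s\cos\psi,\ s\sin\psi\,X_\pm},
  \]
  and let $\nabla^\circ$ equal $\nabla^\pm$ on the interior of $N_\pm$.
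  We check the hypothesis of Lemma \ref{lem:gluing}.
  At points of $H$ we have $\nabla\gamma_\psi=0$, so $\delta=\gamma_\psi^{-1}a^+\gamma_\psi-a^-$.
  The endomorphism $a^+(v)=a^-(v)=\frac s2\cos\psi\,\cbar(v)$ commutes with $\gamma_\psi$.
  For $Y\perp v$ we have
  \[
    a^\pm(Y)=\tfrac s2\bigl(\cos\psi\pm\sin\psi\,\cbar(v)\bigr)\cbar(Y)=\tfrac s2\gamma_\psi^{\pm1}\cbar(Y)
  \]
  and $\cbar(Y)\gamma_\psi=\gamma_\psi^{-1}\cbar(Y)$.
  Thus $\delta=0$ on $H$.
  For each small $\eps$, Lemma \ref{lem:gluing} gives connections $\nabla(s,\psi)$ on $B_\psi$ which depend smoothly on $(s,\psi)$.

  If $\psi\in\{0,\pi\}$, then $\gamma_\psi=\pm1$, so $B_\psi$ is the tensor product of $\Sigma N$ with a flat line bundle.
  In this case $\delta$ vanishes identically, and $\nabla(s,\psi)$ is the connection induced by $\nabla^{s\cos\psi,0}$.

  \medskip

  \emph{Step 2: A strict estimate.}
  For small $s_0>0$, consider the closed polygon
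  \[
    (s_0,0)\to(s_0,\pi)\to(-s_0,\pi)\to(-s_0,2\pi)\to(s_0,2\pi)
  \]
  in $\bbR\times S^1$.
  It winds once around the cylinder.
  We call the two sides with $\abs s=s_0$ \emph{long} and the other two \emph{short}.

  On the long sides we have $s\sin\psi=s_0\abs{\sin\psi}$.
  By \eqref{eq:error}, the curvature $F^\pm$ of $\nabla^\pm$ differs from $R^\Sigma$ by $O(s_0\abs{\sin\psi}+s_0^2)$.
  Lemma \ref{lem:secondorder} and \eqref{eq:gain} give constants $b,C>0$, independent of $s_0\le1$, such that on $N'_\pm$
  \[
    4\calR_A(F^\pm)+V(A)\ge b\bigl(s_0\abs{\sin\psi}+s_0^2\cos^2\psi\bigr)-C\bigl(s_0^2\abs{\sin\psi}+s_0^4\bigr).
  \]
  The first bracket is at least $s_0^2$, so the right-hand side is at least $bs_0^2/2$ if $s_0$ is small.

  For any metric with $\Rop\ge\kappa$, the same formulas with $X=0$ show that the curvature $F$ of its own connection $\nabla^{\alpha,0}$ satisfies
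  \begin{equation}\label{eq:short}
    4\calR_A(F)+V(A)\ge n(n-1)\alpha^2-\frac{C_n'}\kappa\alpha^4\ge0\qquad\text{for }\abs\alpha\le s_0,
  \end{equation}
  if $s_0$ is small in terms of $n$ and $\kappa$.
  We fix an $s_0$ with both properties.

  We have $V(A)\ge\kappa\abs{\Lambda^2A}^2$, whereas $\calR_A(F^\pm)$ grows at most linearly in $\abs{\Lambda^2A}$ by \eqref{eq:crude}.
  The positive lower bound on the long sides therefore improves to $2\sigma(1+\abs{\Lambda^2A}^2)$ for some $\sigma>0$.
  This bound is preserved under convex combinations and unitary conjugation.
  By Lemma \ref{lem:gluing} and \eqref{eq:crude}, we can now fix $\eps$ so small that $\{0\le t\le\eps\}\subset N'_-$ and that the curvature $F$ of $\nabla(s,\psi)$ satisfies
  \begin{equation}\label{eq:long}
    4\calR_A(F)+V(A)\ge\sigma\bigl(1+\abs{\Lambda^2A}^2\bigr)\qquad\text{for all }A
  \end{equation}
  on both long sides, including their endpoints.

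  \medskip

  \emph{Step 3: Perturbing the metric.}
  Let $g'$ be $C^2$-close to $g_0$, and let $V'$ be the function $V$ formed with $g'$.
  Then
  \begin{equation}\label{eq:Vclose}
    \abs{V'(A)-V(A)}\le C\norm{g'-g_0}_{C^2}\bigl(1+\abs{\Lambda^2A}^2\bigr),
  \end{equation}
  while $\calR_A(F)$ does not depend on the metric of $N$ at all.
  The positive symmetric isometry $(TN,g')\to(TN,g_0)$ identifies the spinor bundle of $g'$ with $\Sigma N$ as a Hermitian bundle.
  Under this identification, the spinor connection $\nabla'$ and the Clifford multiplication $\cbar'$ of $g'$ are $C^1$-close to $\nabla$ and $\cbar$.

  We keep the connections on the long sides.
  On the short sides, we replace $\nabla+\frac\alpha2\cbar$ by $\nabla'+\frac\alpha2\cbar'$, tensored with the same flat line bundle.
  At each of the four corners, we insert the straight segment between the old and the new connection.
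  Along these segments, the curvature is $C^0$-close to that at the corner.

  If $\norm{g'-g_0}_{C^2}$ is small enough, every member of the resulting loop satisfies
  \[
    4\calR_A(F)+V'(A)\ge0\qquad\text{for all }A.
  \]
  On the short sides, this is \eqref{eq:short} for $g'$.
  On the long sides and the inserted segments, it follows from \eqref{eq:long}, \eqref{eq:Vclose} and \eqref{eq:crude}.

  We parametrize the loop smoothly by making it stationary near the junctions.
  It then consists of the restrictions to the slices of a unitary connection on $E^+\coloneqq(\id_N\times w)^*B$, where $w\colon S^1\to S^1$ is the $\psi$-coordinate of the loop and has degree one.
  Let $E^-$ be the pullback of the spinor bundle of $g'$.
  By Lemmas \ref{lem:chern} and \ref{lem:GS}, the bundle $E^+\oplus E^-$ satisfies Definition \ref{def:coupled} for $g'$, even with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spheres}]
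  In case (i), a component of the totally geodesic hypersurface is two-sided, as $S^n$ is simply connected.
  It is a shadow boundary by Lemma \ref{lem:positive}.

  In case (ii), $g_0$ has positive curvature operator by the Gauss equation.
  Let $z$ be the coordinate on $\bbR$ and let $\nu$ be the outer normal.
  The function $\scpr{\nu,\partial_z}$ equals $1$ at the highest and $-1$ at the lowest point, so it has zeros.
  Along its zero set, $\partial_z$ is tangent to $S^n$, and the derivative of $\scpr{\nu,\partial_z}$ in this direction is $\mathrm{II}(\partial_z,\partial_z)\neq0$.
  The zero set is thus a hypersurface along which $\partial_z$ is parallel.
  By Lemma \ref{lem:positive}, its components are shadow boundaries.

  A positive curvature operator implies $\scal>2\Ric>0$ for $n\ge3$.
  By Theorem \ref{thm:open}, $f$ is a Riemannian covering of $(S^n,g')$ and hence an isometry.

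  For the last statement, let $X$ have positive curvature operator and let $r$ be the distance from a point of $X$.
  Choose $r_0>0$ so small that $\{r<2r_0\}$ is a normal ball on which $r^2$ is strictly convex.
  Let $\phi$ be a smooth function which vanishes on $(-\infty,r_0^2/4]$, satisfies $\phi''>0$ on $(r_0^2/4,\infty)$, and has $\phi(r_0^2)=1$.
  Then
  \[
    \{\phi(r^2)+z^2=1\}\subset X\times\bbR
  \]
  is a convex hypersurface diffeomorphic to $S^n$, and it contains $\{r<r_0/2\}\times\{1\}$.
  By the Gauss equation, its curvature operator is the sum of the pullback of the curvature operator of $X$ and of $\Lambda^2\mathrm{II}$.
  Both terms are nonnegative.
  The first is positive where $z\ne0$ and the second is positive where $z=0$.
  The fixed set of the isometry $z\mapsto-z$ is a closed totally geodesic hypersurface.
\end{proof}

\end{document}
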